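\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\Hilbert}{\mathbb{H}}
\newcommand{\grad}{\overline{\nabla}}
\newcommand{\lap}{\overline{\Delta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\lid}{\mathrm{lid}}

\title[3D QG with Critical and Supercritical Data]{The Inviscid 3D Quasi-Geostrophic System on Bounded Domains with Critical and Supercritical Data}
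\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct global weak solutions to the inviscid 3D quasi-geostrophic system in a cylinder, with the lateral boundary conditions of Novack and Vasseur, for all integrable data whose horizontal rearrangements have finite energy. This class has an explicit norm. It contains potential vorticities in $L^{6/5,2}$ and Neumann data in $L^{4/3,2}$. The cross-section is an arbitrary bounded domain, the stratification is only measurable, and the solutions satisfy the energy equality. On smooth domains the potential vorticity is transported by a measure-preserving flow, and weak-strong uniqueness holds. We then go below the energy threshold and obtain global solutions for potential vorticity in any $L^p$, $p>1$, when the Neumann datum is bounded, and in $L^1$ when it vanishes.
\end{abstract}
\maketitle

\section{Introduction}
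This paper concerns the inviscid three-dimensional quasi-geostrophic system, which governs the slow, large-scale motion of a rotating stratified fluid:
\[\begin{dcases}
\big(\partial_t+\grad^\perp\Psi\cdot\grad\big)\big(\mathcal L(\Psi)+\beta_0x_2\big)=a_L & \text{in }Q:=\Omega\times(0,h)\\
\big(\partial_t+\grad^\perp\Psi\cdot\grad\big)(\partial_\nu\Psi)=a_\nu & \text{on }\Omega\times\{0,h\}.
\end{dcases}\qquad(QG)\]
Points are written $(x,z)=(x_1,x_2,z)$, and
\[\grad=(\partial_1,\partial_2,0),\quad \grad^\perp=(-\partial_2,\partial_1,0),\quad \tilde\nabla=(\partial_1,\partial_2,\lambda\partial_z),\quad \mathcal L=\lap+\partial_z(\lambda\partial_z).\]
The velocity is $u=\grad^\perp\Psi$, the number $\beta_0$ is fixed, and $a_L,a_\nu$ are forces. We call $\Omega\times\{0,h\}$ the lids. Unless more is said, $\Omega\subset\R^2$ is any bounded, connected open set, and $\lambda:[0,h]\to[\Lambda^{-1},\Lambda]$ is any Borel function.

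Novack and Vasseur \cite{nv} derived the lateral boundary conditions for (QG). For smooth $\Omega$ and $\lambda$, they proved that global weak solutions exist when all the data are in $L^2$. We extend their theorem to the largest class of finite energy data that is invariant under horizontal rearrangement, with stronger conclusions, and then to data of infinite energy.

\subsection{Boundary Conditions and Data}
Write $\partial\Omega$ as a disjoint union of compact sets $\Gamma_0,\dots,\Gamma_N$. The lateral conditions are
\begin{equation}\label{lateral}
\Psi|_{\Gamma_i\times[0,h]}=c_i(t,z),\qquad \int_{\Gamma_i\times\{z\}}\grad\Psi\cdot\nu_s=j_i(z),
\end{equation}
where $\nu_s$ is the outer normal, the $c_i$ are unknown, and the circulations $j_i$ are given. The model of \cite{nv} has $N=0$. Larger $N$ allows each island its own circulation.

Let $\D=C_c^\infty(\Omega\times[0,h])$, and fix $\chi_i\in C_c^\infty(\R^2)$ equal to $1$ near $\Gamma_i$ and to $0$ near the rest of $\partial\Omega$. Let $\V$ consist of the functions $\psi+\sum_ic_i(z)\chi_i(x)$ with $\psi\in\D$ and $c_i\in C^\infty([0,h])$. Denote by $V$ and $V_0$ the closures of $\V$ and $\D$ in $H^1(Q)$, and by $\Hilbert$ the elements of $V$ with mean zero. A \emph{circulation datum} is any $j\in V^*$ which vanishes on $V_0$. For smooth $\Omega$ this covers $j(v)=\sum_i\int_0^h j_i\,v|_{\Gamma_i}\,dz$ with $j_i\in(H^{1/2}(0,h))^*$.

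It is convenient to merge the two transported quantities. Put
\[\mu=dz+\delta_0+\delta_h,\qquad dm=dx\,d\mu(z),\qquad \langle q,v\rangle=\int_{\Omega\times[0,h]}qv\,dm,\]
\[(q,a)=(\mathcal L(\Psi)+\beta_0x_2,\ a_L)\ \text{ in }Q,\qquad (q,a)=(-\lambda\partial_\nu\Psi,\ -\lambda a_\nu)\ \text{ on the lids}.\]
We write $q=q^\inn+q^\lid$ for these two parts, and $\|q\|_1$ for the norm in $L^1(m)$. Then (QG) reads $\partial_tq+u\cdot\grad q=a$. The stream function $\Psi=\Psi[q]\in\Hilbert$ is determined by
\begin{equation}\label{elliptic}
B(\Psi,v):=\int_Q\tilde\nabla\Psi\cdot\nabla v=\ell(v)-\langle q,v\rangle\quad\forall v\in\Hilbert,\qquad \ell(v):=j(v)+\beta_0\int_Qx_2v.
\end{equation}
If $\langle q,1\rangle=\ell(1)$, then \eqref{elliptic} holds for all $v\in V$, and it is the variational form of \eqref{lateral} and of the definition of $q$.

The flow rearranges $q$ within each layer $\Omega\times\{z\}$, but moves nothing between layers. Isotropic Lebesgue norms ignore this, and we replace them by the following norm. As usual $w^*$ is the decreasing rearrangement of $|w|$, and $w^{**}(s)=s^{-1}\int_0^sw^*$.

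\begin{definition}
For $k\ge0$ let $s_k=4^{-k}|\Omega|$, and let $\mathcal J_k$ be the partition of $[0,h]$ into $2^k$ intervals of equal length. For $w\in L^1(\Omega)$ put $I_k(w)=\sup_{|E|=s_k}\int_E|w|=s_kw^{**}(s_k)$. The space $\E$ consists of the $q\in L^1(m)$ for which
\[\|q\|_\E^2:=\sum_{k\ge0}2^k\sum_{J\in\mathcal J_k}\Big(\int_JI_k\big(q(\cdot,z)\big)\,d\mu(z)\Big)^2<\infty.\]
\end{definition}

We show in Section \ref{datasection} that \emph{$q\in\E$ if and only if every layerwise rearrangement of $q$ has finite energy}. On the lids $\E$ is exactly the Lorentz space $L^{4/3,2}\supset L^{4/3}$. In $Q$ it contains $L^{6/5,2}\supset L^{6/5}$, and also functions which belong to no $L^p$ with $p>1$.

\subsection{Main Results}
We need three more definitions.

\begin{definition}
The data $(q_0,j,a)$ are compatible if $\langle q_0,1\rangle=\ell(1)$ and $\langle a(t),1\rangle=0$ for almost every $t$.
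\end{definition}

For $q\in\E$ the product $qu$ need not be integrable. Following Puel and Vasseur \cite{pv}, we express $\langle q,u\cdot\grad\phi\rangle$ through $\nabla\Psi$, as
\[\N(\Psi,\phi):=\beta_0\int_Qx_2\,\grad^\perp\Psi\cdot\grad\phi-\A(\Psi,\Psi,\phi),\qquad \A(v,w,\phi):=\int_Q\tilde\nabla v\cdot\big(\grad^\perp w\cdot\grad\big)\nabla\phi.\]
Let $\T$ be the set of $\phi\in C_c^\infty(\R^2\times[0,h])$ such that, for each $z$, the function $\phi(\cdot,z)$ is constant on every $\Gamma_i$ and the flow of $\grad^\perp\phi(\cdot,z)$ preserves $\Omega$. The second requirement is automatic if $\Omega$ is smooth. We have $\D\subset\V\subset\T\subset V$, and test functions may reach the lateral boundary.

\begin{definition}\label{weak}
A finite energy weak solution is a locally bounded map $q:[0,\infty)\to\E$, weakly continuous in $L^1(m)$, such that $\Psi=\Psi[q]\in C([0,\infty);\Hilbert)$ and
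\begin{equation}\label{weakform}
\langle q(t),\phi\rangle=\langle q_0,\phi\rangle+\int_0^t\big(\N(\Psi,\phi)+\langle a,\phi\rangle\big)\,ds\qquad\forall t\ge0,\ \phi\in\T.
\end{equation}
\end{definition}

This contains the equations on the lids. Indeed, let $\phi=\varphi(x)\theta(z/\delta)$, where $\theta$ is a cutoff with $\theta(0)=1$, and let $\delta\to0$. One obtains the equation on $z=0$, with its flux term given by the limit of averages of $\lambda\partial_z\Psi\,u\cdot\grad\varphi$ over thin layers.

\begin{definition}
A flow of a horizontal field $u\in L^1((0,T)\times Q)$ is a measurable map $X:[0,T]\times Q\to\overline Q$ such that each $X(t)$ is measure preserving and invertible up to null sets, and for almost every $\xi\in Q$,
\[X(t,\xi)=\xi+\int_0^tu(s,X(s,\xi))\,ds\qquad\forall t\in[0,T].\]
We say that $q^\inn$ is Lagrangian if $u$ has a flow on every $[0,T]$ and, for every $t$, almost everywhere in $Q$,
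\begin{equation}\label{lagrangian}
q(t)\circ X(t)=q_0+\int_0^ta(s)\circ X(s)\,ds.
\end{equation}
\end{definition}

A Lagrangian $q^\inn$ is a renormalized solution of the transport equation and is strongly continuous in $L^1(Q)$. If $a_L=0$, its distribution function on almost every layer is conserved.

\begin{theorem}\label{main}
Let $(q_0,j,a)$ be compatible, with $q_0\in\E$ and $a\in L^1_{\rm loc}([0,\infty);\E)$. Then (QG) has a global finite energy weak solution with the following properties.
\begin{enumerate}
\item For every $t\ge0$ the energy equality holds:
\[\tfrac12B(\Psi(t),\Psi(t))=\tfrac12B(\Psi(0),\Psi(0))-\int_0^t\langle a,\Psi\rangle\,ds.\]
\item If $\|\cdot\|$ is the norm of $\E$, of $L^p(Q)$, or of $L^p(\Omega\times\{0,h\})$, $1\le p\le\infty$, then
\[\|q(t)\|\le\|q_0\|+\int_0^t\|a(s)\|\,ds.\]
\item If $q_0\in L^2(m)$ and $a\in L^1_{\rm loc}([0,\infty);L^2(m))$, then $qu$ is locally integrable in $Q$ and on the lids, and each of the two equations in (QG) holds in the usual sense of distributions.
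\item If $\Omega$ is smooth, then $u$ has a unique flow and $q^\inn$ is Lagrangian.
\item If $\Omega$ is smooth and the same data admit a weak solution on $[0,T]$ with stream function $\Psi'\in C([0,T];C^2(\overline Q))$, then $\Psi=\Psi'$ on $[0,T]$.
\end{enumerate}
\end{theorem}

Taking $\phi=1$ shows that compatibility, and hence \eqref{lateral} in its variational form, holds at all times. Parts (2) and (3) recover the existence theorem of \cite{nv}, together with the $L^2$ bounds on which the fixed-time elliptic estimates of that paper are based.

The Lagrangian formulation makes sense without finite energy. For smooth $\Omega$, the map $q\mapsto\Psi[q]$ extends continuously from $L^1(m)$ to $W^{1,1}(Q)$ by Lemma \ref{w11}, and we can go below the exponent $6/5$.

\begin{theorem}\label{second}
Let $\Omega$ be smooth and $1\le p<\frac65$. Let $(q_0,j,a)$ be compatible, with $q_0^\inn\in L^p(Q)$ and $a^\inn\in L^1_{\rm loc}([0,\infty);L^p(Q))$. If $p=1$, assume that $q_0^\lid=0$ and $a^\lid=0$. If $p>1$, assume that
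\[q_0^\lid\in L^r,\qquad a^\lid\in L^1_{\rm loc}([0,\infty);L^r),\qquad \frac3p+\frac2r<3\]
for some $r\in[1,\infty]$. Then there is a weakly continuous $q:[0,\infty)\to L^1(m)$ with $q(0)=q_0$ such that
\begin{enumerate}
\item $\Psi=\Psi[q]\in C([0,\infty);W^{1,1}(Q))$, $\langle q(t),1\rangle=\ell(1)$, and the Lebesgue bounds of Theorem \ref{main}(2) hold;
\item $q^\inn$ is Lagrangian;
\item on the lids, $qu$ is locally integrable and the transport equation holds in the sense of distributions (for $p=1$, $q^\lid\equiv0$).
\end{enumerate}
\end{theorem}

We do not prove uniqueness of weak solutions, nor conservation of the distribution function on the lids. The optimality of $\E$ is a statement about rearrangement invariant classes of finite energy data. It does not assert that existence fails outside $\E$.

\subsection{Weak Solutions for Geostrophic Flows}
A rigorous derivation of (QG) without lateral boundaries is due to Bourgeois and Beale \cite{bb}. In the half-space, Puel and Vasseur \cite{pv} built global weak solutions for $L^2$ data. Novack \cite{n1} reached potential vorticity in $L^p$, $p>\frac65$, and Neumann data in $L^r$, $r>\frac43$. He also proved conservation of energy under an additional Besov regularity assumption. Hu \cite{hu} treated singular stratifications. In the cylinder, Novack and Vasseur followed \cite{nv} with a construction of local classical solutions \cite{nv2}. By Theorem \ref{main}(5), our solutions continue these for all time. For convex integration applied to (QG), see Novack \cite{n2} and Boutros, Markfelder, and Titi \cite{bmt}.

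More is known for the surface quasi-geostrophic equation (SQG). Global weak solutions were found by Resnick \cite{resnick} in $L^2$, by Marchand \cite{marchand} in $L^r$ with $r>\frac43$, and by Constantin and H. Q. Nguyen \cite{cn} on bounded domains. De Rosa, Latocca, and Park \cite{dlp} obtained solutions conserving the Hamiltonian for data in $L^{4/3}(\mathbb T^2)$; see also \cite{dy}. Constantin, Ignatova, and Q.-H. Nguyen \cite{cin} extended this to $L^{4/3,2}$, on the plane and on smooth domains with the Dirichlet condition. These are the closest results to Theorem \ref{main}. They involve no interior potential vorticity, and the Dirichlet model differs from \eqref{lateral}, as explained in \cite{nv}. From them we take the principle that transport keeps the high amplitude part of the datum small in the critical norm. For the planar Euler equations, the corresponding borderline space goes back to Lions \cite{lions}; see also \cite{lnt}.

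Theorem \ref{second} is an analogue for (QG) of the theorem of Bohun, Bouchut, and Crippa \cite{bbc} on planar Euler flows with $L^1$ vorticity. We use the logarithmic functional of Crippa and De Lellis \cite{cdl} and of Bouchut and Crippa \cite{bc}. Their estimates do not apply directly here, because of the nonlocal boundary condition and the measurable coefficient.

To our knowledge, the endpoint exponents, the energy equality without extra regularity, and the range $p<\frac65$ are new for the coupled system (QG). There are three main ingredients. The first is the space $\E$. The second is a regularization of the energy, in the spirit of the $\alpha$-models, whose nonlinear term is identified by the classical method of inner variations. This requires no kernel bounds or elliptic regularity, which is why $\Omega$ and $\lambda$ may be rough. The third is an estimate for $L^1$ data which keeps particles away from the lateral boundary.

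Section \ref{datasection} studies $\E$, and Section \ref{ellipticsection} the elliptic problem. Theorems \ref{main} and \ref{second} are proved in Sections \ref{mainsection} and \ref{secondsection}.

\section{The Space of Data}\label{datasection}
\subsection{Embedding and Compactness}
Let $Z=H_0^1(\Omega)+\operatorname{span}\{\chi_i\}$. This is a closed subspace of $H^1(\Omega)$, compactly embedded in $L^2(\Omega)$. A cosine expansion in $z$ shows that
\[V=L^2(0,h;Z)\cap H^1(0,h;L^2(\Omega)),\]
and likewise for $V_0$ with $H^1_0(\Omega)$ in place of $Z$. By the Aubin--Lions lemma $V$ embeds compactly in $L^2(Q)$. As $Q$ is connected, it follows that $B$ is coercive on $\Hilbert$. Since $\sup_z\|v(\cdot,z)\|_{L^2(\Omega)}^2\le C\|v\|_{L^2(Q)}\|v\|_V$, the embedding of $V$ in $C([0,h];L^2(\Omega))$ is compact too. By duality,
\begin{equation}\label{compactembedding}
L^2(m)\hookrightarrow V^*\quad\text{compactly}.
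\end{equation}

The norm of $\E$ dominates $\|\cdot\|_1$, which is the term $k=0$. It is a supremum of seminorms continuous on $L^1(m)$. Hence it is weakly lower semicontinuous on $L^1(m)$, and it satisfies Minkowski's integral inequality. If $\tr_M$ denotes truncation at the levels $\pm M$, dominated convergence gives
\begin{equation}\label{truncation}
\|q-\tr_Mq\|_\E\to0\quad\text{as }M\to\infty,\qquad\text{for every }q\in\E.
\end{equation}

\begin{proposition}\label{embedding}
For $q\in\E$ and $v\in V$, we have $\int|qv|\,dm\le C\|q\|_\E\|v\|_V$.
\end{proposition}
\begin{proof}
Put $b_k(z)=v(\cdot,z)^{**}(s_k)$, $w_0=b_1$, and $w_k=b_{k+1}-b_k\ge0$ for $k\ge1$. On $(s_{k+1},s_k]$ we have $v^*\le b_{k+1}=w_0+\dots+w_k$. Thus $v^*\le\sum_kw_k\one_{(0,s_k]}$, and the Hardy--Littlewood inequality gives
\begin{equation}\label{hl}
\int_\Omega|qv|(x,z)\,dx\le\sum_kw_k(z)\,I_k(q(\cdot,z)).
\end{equation}
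We claim that for almost every $z$,
\begin{equation}\label{twobounds}
\sum_kw_k(z)^2\le C\|v(\cdot,z)\|_{H^1(\Omega)}^2,\qquad \sum_k4^{-k}w_k'(z)^2\le C\|\partial_zv(\cdot,z)\|_{L^2(\Omega)}^2.
\end{equation}

The first bound is a form of the limiting Sobolev inequality of \cite{bmr}. Write $v(\cdot,z)=\psi_0+\sum c_i\chi_i$ with $\psi_0\in H_0^1(\Omega)$ and $c:=\max|c_i|\le C\|v(\cdot,z)\|_{H^1}$. Approximating $\psi_0$ by test functions shows that $\psi=(|v(\cdot,z)|-c)_+$ lies in $H_0^1(\Omega)$. Moreover $v^*=\min(v^*,c)+\psi^*$. The contributions of $\min(v^*,c)$ to the $w_k$, $k\ge1$, are nonnegative and add up to at most $c$. The square of the contribution of $\psi^*$ is
\[\Big(\int_0^1\big(\psi^*(\tau s_{k+1})-\psi^*(\tau s_k)\big)d\tau\Big)^2\le\log4\int_0^1\int_{\tau s_{k+1}}^{\tau s_k}s\,|(\psi^*)'(s)|^2\,ds\,d\tau.\]
Sum over $k$ and use the P\'olya--Szeg\H o inequality $4\pi\int s|(\psi^*)'|^2\,ds\le\int_\Omega|\grad\psi|^2$. Since also $w_0\le C\|v(\cdot,z)\|_{L^2}$, the first bound follows.

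For the second, note that $w\mapsto w^{**}(s_k)$ is a continuous norm on $L^2(\Omega)$. Hence $b_k\in H^1(0,h)$ and $|b_k'|\le(\partial_zv)^{**}(s_k)$. By monotonicity and Hardy's inequality,
\[\sum_ks_k\big((\partial_zv)^{**}(s_k)\big)^2\le\frac43\int_0^{|\Omega|}\big((\partial_zv)^{**}\big)^2ds\le C\|\partial_zv\|_{L^2(\Omega)}^2.\]
This proves \eqref{twobounds}. Since $\sup_Jw^2\le2|J|^{-1}\int_Jw^2+2|J|\int_J(w')^2$, we deduce that
\[\sum_k2^{-k}\sum_{J\in\mathcal J_k}\sup_Jw_k^2\le C\|v\|_V^2.\]
Now integrate \eqref{hl} against $\mu$ and apply the Cauchy--Schwarz inequality in $(k,J)$.
\end{proof}

In particular \eqref{elliptic} has a unique solution for each $q\in\E$. The embedding $\E\subset V^*$ is not compact, but transport confines the solution to a compact set.

\begin{lemma}[Compactness]\label{compactness}
Fix $q_0\in\E$ and $a\in L^1(0,T;\E)$. Let $X$ range over the continuous families of homeomorphisms of $\Omega\times[0,h]$ which fix $z$ and preserve area in each layer. The functions $q(t)$, $0\le t\le T$, defined on $\Omega\times[0,h]$ by \eqref{lagrangian} satisfy the bounds of Theorem \ref{main}(2). Together they form a set which is precompact in $V^*$ and weakly precompact in $L^1(m)$.
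\end{lemma}
\begin{proof}
Composition with $X(t)$ preserves all the norms in question, so the bounds follow from Minkowski's inequality. Replacing $(q_0,a)$ by $(\tr_Mq_0,\tr_Ma)$ in \eqref{lagrangian} produces a function bounded by $M(1+T)$. Its distance from $q(t)$ in $\E$ is at most
\[\|q_0-\tr_Mq_0\|_\E+\int_0^T\|a-\tr_Ma\|_\E\,ds.\]
This is independent of $X$ and $t$, and tends to zero by \eqref{truncation}. So the set is equi-integrable. It is totally bounded in $V^*$ by \eqref{compactembedding} and Proposition \ref{embedding}.
\end{proof}

\subsection{Optimality}
Say that $q\in L^1(m)$ has \emph{finite energy} if $|\langle q,v\rangle|\le C\|v\|_{H^1(Q)}$ for all $v\in\D$. This is necessary for $q$ to come from a stream function in $H^1(Q)$, whatever the lateral condition. A \emph{layerwise rearrangement} of $q$ is a measurable $\tilde q$ such that $\tilde q(\cdot,z)$ and $q(\cdot,z)$ have the same distribution for $\mu$-almost every $z$.

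\begin{proposition}\label{optimal}
A function $q\in L^1(m)$ belongs to $\E$ if and only if all its layerwise rearrangements have finite energy.
\end{proposition}
\begin{proof}
One direction is Proposition \ref{embedding}. For the other it suffices to show that $q_+\in\E$, since the hypothesis also holds for $-q$.

Fix $x_0\in\Omega$, and let $D_k$ be the disc of area $s_k$ centered at $x_0$. Choose $k_0\ge1$ with $\overline{D_{k_0}}\subset\Omega$. Let $q^\downarrow(\cdot,z)$ be the nonincreasing rearrangement on $(0,|\Omega|)$ of the signed function $q(\cdot,z)$. Then
\[\tilde q(x,z)=q^\downarrow\big(\big|\{y\in\Omega:|y-x_0|<|x-x_0|\}\big|,\,z\big)\]
is a layerwise rearrangement of $q$. On $D_{k_0}$, Chebyshev's inequality gives $\tilde q_-(x,z)\le2|\Omega|^{-1}\|q(\cdot,z)\|_{L^1(\Omega)}$. This majorant is in $L^1(\mu;L^2(\Omega))\subset V^*$. Hence $\langle\tilde q_+,v\rangle\le C\|v\|_{H^1(Q)}$ for all nonnegative $v\in C_c^\infty(D_{k_0}\times[0,h])$.

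Let $\nu$ be the measure $\tilde q_+\,dm$ restricted to $D_{k_0+1}\times[0,h]$. A cutoff and the Sobolev inequality give $\int v\,d\nu\le C\|\nabla v\|_{L^2(\R^3)}$ for smooth nonnegative $v\in\dot H^1(\R^3)$. Take $v=|\cdot|^{-1}*\eta*\eta*\nu$, with $\eta$ a radial mollifier. Then $\|\nabla v\|_{L^2}^2\le4\pi\int v\,d\nu$, so $\int v\,d\nu\le C$. Removing the mollifier by Fatou's lemma,
\[\iint\frac{d\nu(\xi)\,d\nu(\xi')}{|\xi-\xi'|}<\infty.\]
For each $k$, the cylinders $D_k\times J$, $J\in\mathcal J_k$, are disjoint and have diameter at most $C2^{-k}$. Therefore
\[\sum_{k}2^k\sum_{J\in\mathcal J_k}\one_{D_k\times J}(\xi)\one_{D_k\times J}(\xi')\le\frac C{|\xi-\xi'|},\]
and $\sum_k2^k\sum_J\nu(D_k\times J)^2<\infty$. For $k>k_0$ we have $\nu(D_k\times J)=\int_JI_k(q_+(\cdot,z))\,d\mu$. Thus $q_+\in\E$.
\end{proof}

We can now justify the examples from the introduction. For a function $g$ on one lid,
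\[\|g\|_\E^2=\sum_k2^kI_k(g)^2\approx\int_0^{|\Omega|}\big(s^{3/4}g^{**}(s)\big)^2\frac{ds}s\approx\|g\|_{L^{4/3,2}}^2.\]
The embedding $H^1\subset L^{6,2}$ on the slab $\R^2\times(0,h)$ and Proposition \ref{optimal} give $L^{6/5,2}(Q)\subset\E$, and the inclusion is continuous by the closed graph theorem. Finally, if $q=f(x)\one_Q$, then $\|q\|_\E^2=h^2\sum_kI_k(f)^2$. This is finite for $f=|x-x_0|^{-2}(1+|\log|x-x_0||)^{-\gamma}$ with $\gamma>\frac32$, a function which lies in no $L^p$ with $p>1$.

\section{The Elliptic Problem}\label{ellipticsection}
\subsection{The Nonlinear Term as an Inner Variation}
Given $\phi\in\T$, let $\Phi_s$ be the flow of $-\grad^\perp\phi$ on $\R^2\times[0,h]$, and set
\[v_s=v\circ\Phi_s,\qquad d_sv=\frac{v_s-v_{-s}}{2s}.\]
If $v$ is $C^1$ in $x$, then $d_sv\to\grad^\perp v\cdot\grad\phi$ as $s\to0$. For any symmetric bilinear form $b$, we have the identity
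\begin{equation}\label{symmetry}
2s\,b(v,d_sv)=b(v_s,w_s)-b(v,w),\qquad w=v_{-s}.
\end{equation}

\begin{lemma}\label{inner}
If $v\in V$ and $\phi\in\T$, then $d_sv\in V_0$ and $B(v,d_sv)\to\A(v,v,\phi)$ as $s\to0$.
\end{lemma}
\begin{proof}
The map $\Phi_s$ fixes $z$ and preserves volume, $Q$, and each $\Gamma_i\times[0,h]$. So for $v\in\V$ we have $v_s-v\in\D$. By density, for all $v\in V$ we have $v_s-v\in V_0$ and $v_s\to v$ in $V$. The chain rule gives
\[\nabla v_s=\Big(\nabla v+s\big(\grad^\perp v\cdot\grad\big)\nabla\phi+O(s^2)|\nabla v|\Big)\circ\Phi_s.\]
Since $\lambda\circ\Phi_s=\lambda$, a change of variables yields
\[B(v_s,w_s)-B(v,w)=s\A(v,w,\phi)+s\A(w,v,\phi)+O(s^2)\|v\|_V\|w\|_V\]
for all $v,w\in V$. Now use \eqref{symmetry}.
\end{proof}

\begin{lemma}[Square Integrable Data]\label{consistency}
Let $w\in V$ and $\sigma\in L^2(m)$ satisfy $B(w,v)=\langle\sigma,v\rangle$ for all $v\in V_0$. Then for compact $K\subset\Omega$ and $\phi\in\D$,
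\[\sup_{0\le z\le h}\|\grad w(\cdot,z)\|_{L^2(K)}\le C_K\big(\|\sigma\|_{L^2(m)}+\|w\|_V\big),\qquad \A(w,w,\phi)=\langle\sigma,\grad^\perp w\cdot\grad\phi\rangle.\]
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $K$. Then $B(\chi w,v)=\langle\tilde\sigma,v\rangle$ on $V_0$, where
\[\tilde\sigma=\chi\sigma-(2\grad\chi\cdot\grad w+w\lap\chi)\one_Q.\]
Let $e_l$ be the orthonormal Dirichlet eigenfunctions of $\Omega$, with eigenvalues $\omega_l\ge\omega_1>0$. Let $w_l(z)$ and $\sigma_l(z)$ be the coefficients of $\chi w$ and $\tilde\sigma$. Testing with $w_le_l$ and using $\sup|w_l|^2\le C\|w_l\|_{L^2}\|w_l\|_{H^1}$, we obtain
\[c\,\omega_l^{1/2}\sup|w_l|^2\le\int_0^h\big(\lambda|w_l'|^2+\omega_lw_l^2\big)dz=\int\sigma_lw_l\,d\mu\le C\|\sigma_l\|_{L^2(\mu)}\sup|w_l|.\]
Hence $\sum_l\omega_l\sup|w_l|^2\le C\|\tilde\sigma\|_{L^2(m)}^2$, which proves the estimate. The estimate implies that $d_sw\to\grad^\perp w\cdot\grad\phi$ in $L^2(m)$. The identity follows from $B(w,d_sw)=\langle\sigma,d_sw\rangle$ and Lemma \ref{inner}.
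\end{proof}

\subsection{A Regularized Problem}
Extend horizontal gradients by zero outside $\Omega$, and put
\[R(v,w)=(\grad v,\grad w)_{H^3(\R^2\times(0,h))},\qquad B_\epsilon=B+\epsilon R.\]
Let $\Hilbert_R\subset\Hilbert$ be the closure of $\V\cap\Hilbert$ in the norm given by $B+R$. It is dense in $\Hilbert$. By the Sobolev embedding in the slab, for $v\in\Hilbert_R$ the field $\grad^\perp v$ is $C^1$ on $\R^2\times[0,h]$, is divergence free, and vanishes for $x\notin\Omega$. Moreover
\begin{equation}\label{lipschitz}
\|v\|_{L^\infty}+\|\grad v\|_{C^1}+\sup_{x\ne y,\,z}\frac{|v(x,z)-v(y,z)|}{|x-y|}\le C\|v\|_{\Hilbert_R}.
\end{equation}
To bound the last term, observe that the extended $\grad v(\cdot,z)$ is curl free on $\R^2$. Since $\Omega$ is connected, it is the gradient of an extension of $v(\cdot,z)$. The first term is then controlled using $V\subset C([0,h];L^2(\Omega))$.

For $F\in V^*$ and $\epsilon>0$, let $S_\epsilon F\in\Hilbert_R$ solve $B_\epsilon(S_\epsilon F,v)=F(v)$ for all $v\in\Hilbert_R$. Let $S_0F\in\Hilbert$ solve $B(S_0F,v)=F(v)$ for all $v\in\Hilbert$. Thus $\Psi[q]=S_0(\ell-q)$.

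\begin{lemma}\label{regularized}
\begin{enumerate}
\item As $\epsilon\to0$, we have $S_\epsilon F\to S_0F$ in $\Hilbert$ and $\epsilon R(S_\epsilon F,S_\epsilon F)\to0$, uniformly for $F$ in compact subsets of $V^*$.
\item If $q\in\E$, $P=S_\epsilon(\ell-q)$ and $\phi\in\T$, then
\[\big|\langle q,\grad^\perp P\cdot\grad\phi\rangle-\N(P,\phi)\big|\le C_\phi\,\epsilon R(P,P).\]
\end{enumerate}
\end{lemma}
\begin{proof}
The function $S_\epsilon F$ minimizes $B(v-S_0F,v-S_0F)+\epsilon R(v,v)$ over $\Hilbert_R$. The image under $S_0$ of a compact set has, for each $\eta>0$, a finite $\eta$-net consisting of elements of $\Hilbert_R$. Using these elements as competitors proves (1).

For (2), let $Jv$ be the vector of the derivatives of $\grad v$ of order at most three. Since $\Phi_s$ fixes $z$, the expression $\grad v_s$ involves only $\grad v$. Hence $Jv_s=(M_sJv)\circ\Phi_s$, with a matrix field $M_s=\mathrm{Id}+O(s)$ depending only on $\phi$. It follows that $v\mapsto v_s$ preserves $\Hilbert_R$, and that for $|s|\le1$,
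\[|R(v_s,w_s)-R(v,w)|\le C_\phi|s|\,R(v,v)^{1/2}R(w,w)^{1/2}.\]
By \eqref{symmetry}, $|R(P,d_sP)|\le C_\phi R(P,P)$. Test the equation for $P$ with $d_sP$. This function lies in $V_0$, so $j$ drops out:
\[B(P,d_sP)+\epsilon R(P,d_sP)=\beta_0\int_Qx_2\,d_sP-\langle q,d_sP\rangle.\]
As $s\to0$, $d_sP\to\grad^\perp P\cdot\grad\phi$ uniformly, and Lemma \ref{inner} gives (2).
\end{proof}

\subsection{Integrable Data}\label{integrable}
In this subsection $\Omega$ is smooth, while $\lambda$ is still only measurable. Now $V$ is the set of $H^1(Q)$ functions whose trace on each $\Gamma_i\times(0,h)$ depends only on $z$. Fix $\rho\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$. Constants may depend on $j$ and $\beta_0$.

\begin{lemma}\label{w11}
The map $q\mapsto\Psi[q]$ extends from $\E$ to a continuous affine map $L^1(m)\to W^{1,1}(Q)$. It sends weakly convergent sequences to strongly convergent ones.
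\end{lemma}
\begin{proof}
We use Stampacchia's duality method \cite{stampacchia}. Given a vector field $F$ with $|F|\le1$, let $v\in\Hilbert$ solve $B(v,w)=\int_QF\cdot\nabla w$ for all $w\in V$. Since $(v-k)_+\in V$, we get $\|\nabla(v-k)_+\|_{L^2}\le C|\{v>k\}|^{1/2}$. If $k'>k$ and $k$ is at least a median of $v$, the Sobolev--Poincar\'e inequality gives
\[|\{v>k'\}|\le C(k'-k)^{-6}|\{v>k\}|^3.\]
Iteration shows that $v$ exceeds its median by at most $C$. The same holds for $-v$, and $v$ has mean zero, so $|v|\le C$. Hence
\[\int_QF\cdot\nabla(\Psi[q]-\Psi[q'])=-\langle q-q',v\rangle\le C\|q-q'\|_1,\]
which proves the first claim. If $q_n$ converges weakly in $L^1(m)$, then $\sup_n\|q_n-\tr_Mq_n\|_1\to0$ as $M\to\infty$, by the Dunford--Pettis theorem. For fixed $M$, the sequence $\Psi[\tr_Mq_n]$ is precompact in $V$ by \eqref{compactembedding}. So $\Psi[q_n]$ is precompact in $W^{1,1}(Q)$, and it converges weakly there.
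\end{proof}

We split $\Psi[q]$ into a Dirichlet part and a remainder. Let $\hat B(v,w)=B(v,w)+\int_Qvw$. For $\sigma\in L^2(m)$, let $\G\sigma\in V_0$ solve $\hat B(\G\sigma,v)=\langle\sigma,v\rangle$ for all $v\in V_0$.

Let $\zeta_k$ be the orthonormal Neumann eigenfunctions of $1-\partial_z\lambda\partial_z$ on $(0,h)$, with eigenvalues $\kappa_k^2\ge1$. If $w$ is a combination of the $\zeta_k$ with $\kappa_k\le\kappa$, then $\sup|w|^2\le C\|w\|_{L^2}\|w\|_{H^1}\le C\kappa\|w\|_{L^2}^2$. Hence for all $z\in[0,h]$,
\begin{equation}\label{spectral}
\sum_{\kappa_k\le\kappa}\zeta_k(z)^2\le C\kappa,\qquad\text{and so}\qquad\sum_k\kappa_k^{-3/2}\zeta_k(z)^2\le C.
\end{equation}
Write $\tau_1=\min(\tau,1)$. The Neumann heat kernel $P_\tau(z,z')$ of $\partial_z\lambda\partial_z$ is continuous, symmetric and nonnegative, and has integral one in each variable. By \eqref{spectral}, $P_\tau\le C\tau_1^{-1/2}$. The Dirichlet heat kernel $H_\tau$ of $\Omega$ satisfies
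\begin{equation}\label{gaussian}
|\nabla_x^lH_\tau(x,x')|\le C\tau_1^{-l/2}g_\tau(x-x'),\quad l=0,1,2,\qquad g_\tau(x)=\tau_1^{-1}e^{-c|x|^2/\tau_1}.
\end{equation}
For $\tau\le1$ see \cite[Chapter IV, \S16]{lsu}; for $\tau>1$ use the semigroup property. Comparing coefficients in the basis $e_l\zeta_k$ gives
\begin{equation}\label{kernel}
\G\sigma(x,z)=\int_0^\infty e^{-\tau}\int H_\tau(x,x')P_\tau(z,z')\sigma(x',z')\,dm(x',z')\,d\tau.
\end{equation}
This formula extends $\G$ to a bounded map from $L^1(m)$ to $L^1(0,h;W^{1,1}(\Omega))\cap C([0,h];L^1(\Omega))$. For $q\in L^1(m)$, define $\sigma[q]$ and $W[q]$ by
\begin{equation}\label{split}
\sigma[q]=-q+\Big(\Psi[q]+\beta_0x_2+\frac{\langle q,1\rangle-\ell(1)}{|Q|}\Big)\one_Q,\qquad \Psi[q]=\G\sigma[q]+W[q].
\end{equation}
By Lemma \ref{w11}, $\|\sigma[q]\|_1\le C(1+\|q\|_1)$.

\begin{lemma}[Effect of the Lateral Condition]\label{remainder}
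For compact $K\subset\Omega$, the affine map $q\mapsto W[q]$ is continuous from $L^1(m)$ to $C([0,h];C^2(K))$. In addition,
\[\int_Q\rho^{-1}\big|\grad^\perp W[q]\cdot\grad\rho\big|\le C(1+\|q\|_1).\]
\end{lemma}
\begin{proof}
It suffices to prove the bounds for $q\in L^2(m)$. They apply to differences as well, with $j=0$ and $\beta_0=0$, and so they extend by density. By \eqref{elliptic} and \eqref{split},
\[\hat B(\Psi,v)=\langle\sigma,v\rangle+j(v)\quad\forall v\in V,\qquad \hat B(W,v)=0\quad\forall v\in V_0.\]
Write $W=\sum_kW_k(x)\zeta_k(z)$. Each $W_k$ solves $-\lap W_k+\kappa_k^2W_k=0$ and is constant on each $\Gamma_i$, so it is smooth on $\overline\Omega$. Put $\alpha_k^2=\int_\Omega(|\grad W_k|^2+\kappa_k^2W_k^2)$. The maximum principle and the trace inequality give
\[\|W_k\|_{L^\infty}^2\le C\|W_k\|_{L^2(\partial\Omega)}^2\le C\|W_k\|_{L^2}\|W_k\|_{H^1}\le C\kappa_k^{-1}\alpha_k^2.\]
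The functions $W_k\zeta_k$ are $\hat B$-orthogonal to each other and to $V_0$. Therefore
\[\alpha_k^2=\hat B(\Psi,W_k\zeta_k)=\langle\sigma,W_k\zeta_k\rangle+j(W_k\zeta_k).\]
By Bessel's inequality, $|j(W_k\zeta_k)|=\gamma_k\alpha_k$ with $\sum\gamma_k^2\le C\|j\|_{V^*}^2$. Thus $\alpha_k\le C\kappa_k^{-1/2}\int|\sigma||\zeta_k|\,dm+\gamma_k$. Minkowski's inequality and \eqref{spectral} yield
\begin{equation}\label{modes}
\sum_k\kappa_k^{-1/2}\alpha_k^2\le C\big(\|\sigma\|_1^2+\|j\|_{V^*}^2\big).
\end{equation}

Caccioppoli's inequality holds for $W_k$ and its derivatives with constants independent of $k$, because the term $\kappa_k^2$ has a favorable sign. Hence $\|W_k\|_{C^2(K)}\le C_K\|W_k\|_{L^2}\le C_K\alpha_k/\kappa_k$. By the Cauchy--Schwarz inequality, \eqref{spectral} and \eqref{modes}, the series $\sum_k|\zeta_k(z)|\alpha_k/\kappa_k$ converges uniformly and is bounded by $C(\|\sigma\|_1+\|j\|_{V^*})$. This proves the first claim.

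Let $D=\grad^\perp\rho\cdot\grad$. This derivative is tangential, so $DW_k=0$ on $\partial\Omega$. Also $(-\lap+\kappa_k^2)DW_k=-[\lap,D]W_k$. The commutator is of second order with smooth coefficients, so the right side has $H^{-1}$ norm at most $C\alpha_k$. The energy estimate and Hardy's inequality give
\[\|\rho^{-1}DW_k\|_{L^2}+\kappa_k\|DW_k\|_{L^2}\le C\alpha_k.\]
By H\"older's inequality, $\|\rho^{-3/4}DW_k\|_{L^2}^2\le C\kappa_k^{-1/2}\alpha_k^2$. So \eqref{modes} bounds $\rho^{-3/4}DW$ in $L^2(Q)$. As $\rho^{-1/4}\in L^2(Q)$, the second claim follows.
\end{proof}

The next seminorm measures how fast particles approach the boundary and separate from one another. For $0<\delta\le\frac12$ and compact $K\subset\Omega$, set
\[[u]_{\delta,K}=\int_Q\frac{|u\cdot\grad\rho|}{\rho+\delta}+\sup_{Y,Y'}\int_{\{Y,Y'\in K\times(0,h)\}}\frac{|u\circ Y-u\circ Y'|}{|Y-Y'|+\delta}.\]
The supremum is over measure preserving maps $Y,Y'$ of $Q$ which fix $z$. For each $\delta$ this seminorm is continuous on $L^1(Q)$.

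\begin{lemma}[Logarithmic Estimate]\label{logestimate}
Let $q\in L^1(m)$ and $u=\grad^\perp\Psi[q]$. Then $[u]_{\delta,K}\le C_K(1+\|q\|_1)|\log\delta|$, and $[u]_{\delta,K}=o(|\log\delta|)$ as $\delta\to0$.
\end{lemma}
\begin{proof}
By Lemma \ref{remainder}, $[\grad^\perp W[q]]_{\delta,K}\le C_K(1+\|q\|_1)$. It remains to treat $\G\sigma$. Two points $x,y\in\overline\Omega$ are joined in $\overline\Omega$ by a path of length at most $C|x-y|$. Use \eqref{gaussian} with $l=2$ along this path if $|x-y|^2\le\tau_1$, and with $l=1$ otherwise. After decreasing the constant $c$ in $g_\tau$, we find
\[\frac{|\nabla H_\tau(x,x')-\nabla H_\tau(y,x')|}{|x-y|+\delta}\le C\min\big(\tau_1^{-1},\delta^{-1}\tau_1^{-1/2}\big)\big(g_\tau(x-x')+g_\tau(y-x')\big).\]
The function $\grad^\perp H_\tau(\cdot,x')\cdot\grad\rho$ vanishes on $\partial\Omega$, so in the same way
\[\frac{|\grad^\perp H_\tau(x,x')\cdot\grad\rho(x)|}{\rho(x)+\delta}\le C\min\big(\tau_1^{-1},\delta^{-1}\tau_1^{-1/2}\big)g_\tau(x-x').\]
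Insert these bounds in \eqref{kernel}. Since $Y,Y'$ preserve measure and $\int_Qg_\tau(x-x')P_\tau(z,z')\,dx\,dz\le C$,
\[[\grad^\perp\G\sigma]_{\delta,K}\le C\|\sigma\|_1\int_0^\infty e^{-\tau}\min\big(\tau_1^{-1},\delta^{-1}\tau_1^{-1/2}\big)d\tau\le C\|\sigma\|_1|\log\delta|.\]
If $\sigma=e_l(x)\theta(z)$ with $\theta\in L^1(\mu)$, then $\G\sigma$ is $e_l$ times a bounded function of $z$, and the left side stays bounded as $\delta\to0$. Such $\sigma$ span a dense subspace of $L^1(m)$, which gives the second claim.
\end{proof}

\begin{lemma}[Velocity on the Lids]\label{lidvelocity}
Let $p>1$, $1<r\le p'$, and $\frac3p+\frac2r<3$. Then $\sigma\mapsto\grad\G(\sigma\one_Q)|_{z=0,h}$ is compact from $L^p(Q)$ to $L^{r'}(\Omega\times\{0,h\})$.
\end{lemma}
\begin{proof}
For fixed $\tau$, the kernel $\nabla H_\tau(x,x')P_\tau(z,z')$ is continuous on a compact set, so it defines a compact operator. We have $\|P_\tau(z,\cdot)\|_{L^{p'}}\le C\tau_1^{-1/(2p)}$. By Young's inequality and \eqref{gaussian}, the operator has norm at most $C\tau_1^{-\gamma}$, where
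\[\gamma=\frac12+\Big(\frac1p-\frac1{r'}\Big)+\frac1{2p}=\frac12\Big(\frac3p+\frac2r-1\Big)<1.\]
So the integral over $\tau$ in \eqref{kernel} converges in operator norm.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsection}
\subsection{Approximate Solutions}
We leave the data unchanged and regularize only the elliptic problem.

\begin{lemma}\label{approximate}
For each $\epsilon>0$ there is $\Psi_\epsilon\in C([0,\infty);\Hilbert_R)$ such that $\Psi_\epsilon=S_\epsilon(\ell-q_\epsilon)$, where $q_\epsilon$ is given on $\Omega\times[0,h]$ by \eqref{lagrangian} with the classical flow of $u_\epsilon=\grad^\perp\Psi_\epsilon$. Moreover,
\begin{equation}\label{approxenergy}
\tfrac12B_\epsilon(\Psi_\epsilon(t),\Psi_\epsilon(t))=\tfrac12B_\epsilon(\Psi_\epsilon(0),\Psi_\epsilon(0))-\int_0^t\langle a,\Psi_\epsilon\rangle\,ds.
\end{equation}
\end{lemma}
\begin{proof}
Let $P\in C([0,T];\Hilbert_R)$. The flow $X_P$ of $\grad^\perp P$ fixes $z$, preserves area, and fixes all points with $x\notin\Omega$. It therefore preserves $\Omega\times[0,h]$. Define $q_P$ by \eqref{lagrangian}, and put $\mathcal S(P)=S_\epsilon(\ell-q_P)$. For $v$ in $\Hilbert_R$ or $\T$,
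\begin{align}
\langle q_P(t),v\rangle&=\langle q_0,v\circ X_P(t)\rangle+\int_0^t\langle a(s),v\circ X_P(t)\circ X_P(s)^{-1}\rangle\,ds\label{duhamel}\\
&=\langle q_0,v\rangle+\int_0^t\big(\langle q_P,\grad^\perp P\cdot\grad v\rangle+\langle a,v\rangle\big)\,ds.\label{linear}
\end{align}
By \eqref{lipschitz} and \eqref{linear}, $\mathcal S(P)$ is absolutely continuous with values in $\Hilbert_R$. Since $\|q_P(t)\|_1$ is bounded independently of $P$, the range of $\mathcal S$ lies in a fixed closed ball of $C([0,T];\Hilbert_R)$. For $P,P'$ in this ball, Gr\"onwall's inequality for the flows, \eqref{duhamel} and \eqref{lipschitz} give
\[\|\mathcal S(P)(t)-\mathcal S(P')(t)\|_{\Hilbert_R}\le C\int_0^t\|P-P'\|_{\Hilbert_R}\,ds.\]
So an iterate of $\mathcal S$ is a contraction, and $\mathcal S$ has a unique fixed point $\Psi_\epsilon$ for each $T$. By \eqref{linear}, for almost every $t$,
\[B_\epsilon(\partial_t\Psi_\epsilon,v)=-\langle q_\epsilon,u_\epsilon\cdot\grad v\rangle-\langle a,v\rangle\qquad\forall v\in\Hilbert_R.\]
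Take $v=\Psi_\epsilon(t)$ and use $u_\epsilon\cdot\grad\Psi_\epsilon=0$ to obtain \eqref{approxenergy}.
\end{proof}

\subsection{Passing to the Limit}
Fix $T$. By Lemma \ref{compactness}, all the $q_\epsilon(t)$ with $t\le T$ lie in one compact subset of $V^*$. Lemma \ref{regularized}(1) then gives
\begin{equation}\label{vanishing}
\sup_{t\le T}\Big(\|\Psi_\epsilon-\Psi[q_\epsilon]\|_V+\epsilon R(\Psi_\epsilon,\Psi_\epsilon)\Big)\to0.
\end{equation}
By \eqref{linear} and Lemma \ref{regularized}(2), for $\phi\in\T$,
\begin{equation}\label{approxweak}
\langle q_\epsilon(t),\phi\rangle=\langle q_0,\phi\rangle+\int_0^t\Big(\N(\Psi_\epsilon,\phi)+\langle a,\phi\rangle+O\big(\epsilon R(\Psi_\epsilon,\Psi_\epsilon)\big)\Big)ds.
\end{equation}
In particular the functions $\langle q_\epsilon(\cdot),\phi\rangle$ are equicontinuous, and $\T$ is dense in $V$. The Arzel\`a--Ascoli theorem and a diagonal argument give a sequence $\epsilon\to0$ along which $q_\epsilon\to q$ in $C([0,T];V^*)$ for every $T$.

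The $q_\epsilon(t)$, $t\le T$, also lie in a weakly compact subset of $L^1(m)$, and an element of $L^1(m)$ is determined by its action on $\D$. Hence $q(t)\in L^1(m)$, $q_\epsilon(t)\rightharpoonup q(t)$ in $L^1(m)$ for every $t$, and $q$ is weakly continuous. Part (2) follows from Lemma \ref{compactness} by lower semicontinuity.

By \eqref{vanishing}, $\Psi_\epsilon\to\Psi=\Psi[q]$ in $C([0,T];\Hilbert)$. Since $\N(\cdot,\phi)$ is continuous on $\Hilbert$, \eqref{approxweak} gives \eqref{weakform}. Likewise \eqref{approxenergy} and \eqref{vanishing} give part (1).

Under the assumptions of part (3), $q$ is locally bounded in $L^2(m)$. Apply Lemma \ref{consistency} with $w=\Psi(t)$ and $\sigma=\beta_0x_2\one_Q-q(t)$. It shows that $qu$ is locally integrable with respect to $dm\,dt$, and that $\N(\Psi,\phi)=\langle q,u\cdot\grad\phi\rangle$ for $\phi\in\D$. Now \eqref{weakform} contains no vertical derivative of $\phi$. Multiply $\phi$ by smooth functions of $z$ converging boundedly to $\one_{\{0,h\}}$. In the limit we obtain the equation on the lids, and by subtraction the equation in $Q$.

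\subsection{Construction of the Flow}
Part (4) follows by applying the next lemma to $u_\epsilon$ and $q_\epsilon^\inn$. We use an elementary fact, proved by approximating $F$ with continuous functions:
\begin{equation}\label{composition}
\begin{gathered}
\text{if $Y_n$ preserves measure, $Y_n\to Y$ in measure, and $F_n\to F$ in $L^1(Q)$,}\\
\text{then $Y$ preserves measure and $F_n\circ Y_n\to F\circ Y$ in $L^1(Q)$.}
\end{gathered}
\end{equation}

\begin{lemma}[Stability of Flows]\label{flows}
Let $\Omega$ be smooth, and let $u(t)=\grad^\perp\Psi[q(t)]$ with $\sup_{t\le T}\|q(t)\|_1<\infty$. Suppose that horizontal fields $u_n$ have flows $X_n$, and that $u_n\to u$ in $L^1((0,T)\times Q)$. Then $u$ has a flow $X$, unique up to null sets.

Suppose also that $f_n$ is given by \eqref{lagrangian} with the flow $X_n$, and with data and forces converging in $L^1(Q)$ and $L^1((0,T)\times Q)$. Then for each $t$, $f_n(t)$ converges in $L^1(Q)$ to the function given by \eqref{lagrangian} with the flow $X$ and the limiting data.
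\end{lemma}
\begin{proof}
Let $\epsilon_n=\|u_n-u\|_{L^1}$. By Lemma \ref{logestimate} and dominated convergence, for every compact $K\subset\Omega$,
\[U(\delta,K):=\int_0^T[u(t)]_{\delta,K}\,dt=o(|\log\delta|).\]
First we show that few particles come close to the lateral boundary. Differentiating along trajectories and using that $X_n(t)$ preserves measure, we get
\[\int_Q\sup_{t\le T}\Big|\log\frac{\rho(X_n(t))+\eta}{\rho+\eta}\Big|\le U(\eta,\emptyset)+\frac{C\epsilon_n}\eta.\]
Let $G_n$ be the set where $\rho(X_n(t))\ge\eta$ for all $t\le T$. On $\{\rho\ge\sqrt\eta\}\setminus G_n$, the integrand is at least $\frac12|\log\eta|-\log2$. Hence $\omega(\eta):=\limsup_n|Q\setminus G_n|$ tends to zero as $\eta\to0$.

Next let $K=\{\rho\ge\eta\}$. In the same way,
\[\int_{G_n\cap G_l}\sup_{t\le T}\log\Big(1+\frac{|X_n(t)-X_l(t)|}\delta\Big)\le U(\delta,K)+\frac{\epsilon_n+\epsilon_l}\delta.\]
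For $\gamma>0$, it follows that
\[\limsup_{n,l\to\infty}\Big|\Big\{\sup_{t\le T}|X_n(t)-X_l(t)|>\gamma\Big\}\Big|\le2\omega(\eta)+\frac{U(\delta,K)}{\log(1+\gamma/\delta)}.\]
Let $\delta\to0$ and then $\eta\to0$. We conclude that $X_n$ converges in $L^1(Q;C([0,T]))$ to some $X$. By \eqref{composition}, each $X(t)$ preserves measure and $X$ solves the integral equation for $u$.

For fixed $t$, the maps $X_n(t-s)\circ X_n(t)^{-1}$, $0\le s\le t$, form a flow of $-u_n(t-s)$. The same argument shows that $X_n(t)^{-1}$ converges in measure, and by \eqref{composition} the limit is a two-sided inverse of $X(t)$. So $X$ is a flow. Uniqueness follows by taking $u_n=u$ and letting $X_n$ alternate between two flows. The last claim follows by applying \eqref{composition} to the right side of \eqref{lagrangian}, and then to its composition with $X_n(t)^{-1}$.
\end{proof}

\subsection{Weak-Strong Uniqueness}
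We prove part (5) by the relative energy method. For smooth $\Omega$, the set $\T$ is dense in $V\cap C^2(\overline Q)$ for the $C^2$ norm. To see this, subtract $\sum c_i(z)\chi_i$ to reduce to functions vanishing on the lateral boundary. Then approximate by smooth functions, and remove their lateral traces, which are small in $C^2$, by extension along normals and a cutoff. Hence \eqref{weakform} gives
\begin{equation}\label{ws1}
\frac d{dt}B(\Psi,\phi)=\A(\Psi,\Psi,\phi)-\beta_0\int_Qx_2\grad^\perp\Psi\cdot\grad\phi-\langle a,\phi\rangle\qquad\forall\phi\in V\cap C^2(\overline Q).
\end{equation}
The same holds for $\Psi'$. The field $\grad^\perp\Psi'$ is horizontal, divergence free and tangent to the boundary, so $\A(\Psi',\Psi',\phi)=-\A(\phi,\Psi',\Psi')$. By density,
\begin{equation}\label{ws2}
\frac d{dt}B(\Psi',v)=-\A(v,\Psi',\Psi')-\beta_0\int_Qx_2\grad^\perp\Psi'\cdot\grad v-\langle a,v\rangle\qquad\forall v\in V.
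\end{equation}
For $w\in\V$, and hence for all $w\in V$, we also have
\begin{equation}\label{ws3}
\A(\Psi',w,\Psi')=\frac12\int_Q\grad^\perp w\cdot\grad\big(\tilde\nabla\Psi'\cdot\nabla\Psi'\big)=0.
\end{equation}
By \eqref{ws2} and \eqref{ws3}, $\Psi'$ satisfies the energy equality.

Let $\Theta=\Psi-\Psi'$. Since $\Psi$ is continuous in $V$ and $\Psi'$ is continuous in $C^2$, summing \eqref{ws1} and \eqref{ws2} over fine partitions of $[0,t]$ justifies the product rule for $B(\Psi,\Psi')$. The $\beta_0$ terms cancel, and by \eqref{ws3},
\[\frac d{dt}B(\Psi,\Psi')=\A(\Psi,\Theta,\Psi')-\langle a,\Psi+\Psi'\rangle=\A(\Theta,\Theta,\Psi')-\langle a,\Psi+\Psi'\rangle.\]
Subtracting this from the sum of the two energy equalities gives
\[\tfrac12B(\Theta(t),\Theta(t))=-\int_0^t\A(\Theta,\Theta,\Psi')\,ds\le C\int_0^tB(\Theta,\Theta)\,ds.\]
Thus $\Theta=0$, and Theorem \ref{main} is proved. \qed

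\section{Proof of Theorem \ref{second}}\label{secondsection}
\subsection{Approximate Solutions}
If $p>1$, replace $r$ by $\min(r,p')$. The inequality $\frac3p+\frac2r<3$ still holds, and now $2<r<\infty$. Put
\[q_{0,n}=\tr_nq_0+c_n\one_Q,\qquad a_n=\tr_na+\tilde c_n(t)\one_Q,\]
with $c_n$ and $\tilde c_n(t)$ chosen to make the data compatible. Then $c_n\to0$, and $\tilde c_n\to0$ in $L^1_{\rm loc}([0,\infty))$. Let $q_n,\Psi_n,u_n$ be given by Theorem \ref{main}, and fix $T$. On $[0,T]$, $q_n^\inn$ is bounded in $L^p$, and $q_n^\lid$ is bounded in $L^r$ (or vanishes, if $p=1$). By Lemma \ref{w11}, $\Psi_n$ is bounded in $W^{1,1}(Q)\subset L^{3/2}(Q)$.

Since $q_n^\inn$ is Lagrangian, we can split its data at a level $M$, as in Lemma \ref{compactness}. This writes $q_n^\inn$ as the sum of two terms. The first is bounded by a constant $C_M$ and solves the transport equation with velocity $u_n$ and force $\tr_M\tr_na+\tilde c_n$. The second tends to zero in $L^1(Q)$ as $M\to\infty$, uniformly in $n$ and $t\le T$. Hence the $q_n(t)$ are equi-integrable. As $u_n$ is bounded in $L^\infty(0,T;L^1(Q))$, the functions $t\mapsto\langle q_n^\inn(t),\phi\rangle$ are equicontinuous for each $\phi\in\D$.

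If $p>1$, then \eqref{split} gives on the lids
\begin{equation}\label{lidsplit}
u_n=\grad^\perp\G\big(\sigma[q_n]^\inn\big)+\grad^\perp W[q_n]-\grad^\perp w_n,\qquad w_n=\G q_n^\lid.
\end{equation}
Here $\sigma[q_n]^\inn$ is bounded in $L^p(Q)$. By Lemmas \ref{lidvelocity}, \ref{remainder} and \ref{consistency}, the three terms are bounded in $L^{r'}_{\rm loc}$ on the lids, uniformly for $t\le T$. So $q_nu_n$ is bounded in $L^1_{\rm loc}$ there. By Theorem \ref{main}(3), the functions $\langle q_n^\lid(\cdot),\phi\rangle$ are equicontinuous as well.

\subsection{Passing to the Limit}
Along a subsequence, $q_n(t)\rightharpoonup q(t)$ in $L^1(m)$ for every $t\ge0$, and $q$ is weakly continuous. Compatibility and the Lebesgue bounds pass to the limit. By Lemma \ref{w11}, $\Psi_n(t)\to\Psi(t)=\Psi[q(t)]$ in $W^{1,1}(Q)$, and $\Psi$ is continuous in time. This proves part (1). By dominated convergence $u_n\to u$ in $L^1((0,T)\times Q)$, so Lemma \ref{flows} proves part (2).

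It remains to prove part (3) when $p>1$. Fix $t$ and $\phi\in\D$. We have $q_n^\lid\rightharpoonup q^\lid$ in $L^r$ and $\sigma[q_n]^\inn\rightharpoonup\sigma[q]^\inn$ in $L^p$. By Lemma \ref{lidvelocity}, the first term of \eqref{lidsplit} converges strongly in $L^{r'}$. By Lemma \ref{remainder} and the Arzel\`a--Ascoli theorem, the second converges locally uniformly. Their products with $q_n^\lid$ therefore pass to the limit.

For the third term, \eqref{compactembedding} gives $w_n\to w=\G q^\lid$ strongly in $V$. Apply Lemma \ref{consistency} to $w_n$ with $\sigma=q_n^\lid-w_n\one_Q$, and likewise to $w$. Since $\int_Qv\,\grad^\perp v\cdot\grad\phi=0$ for $v\in V$, we obtain
\[\langle q_n^\lid,\grad^\perp w_n\cdot\grad\phi\rangle=\A(w_n,w_n,\phi)\longrightarrow\A(w,w,\phi)=\langle q^\lid,\grad^\perp w\cdot\grad\phi\rangle.\]
Thus $\langle q_n^\lid,u_n\cdot\grad\phi\rangle\to\langle q^\lid,u\cdot\grad\phi\rangle$ for each $t$, boundedly on $[0,T]$. Integrating in time,
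\[\langle q^\lid(t),\phi\rangle=\langle q_0^\lid,\phi\rangle+\int_0^t\big(\langle q^\lid,u\cdot\grad\phi\rangle+\langle a^\lid,\phi\rangle\big)\,ds.\]
This is the transport equation on the lids. \qed

\end{document}
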